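\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\princ}{\mathcal{P}}
\newcommand{\agent}{\mathcal{A}}
\newcommand{\TP}{T^{\princ}}
\newcommand{\TA}{T^{\agent}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Delegated Online Search under Arbitrary\\ Downward-Closed Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{principal} $\princ$ with commitment power wants to select a feasible set of options. The options arrive over $n$ independent rounds with known distributions, and each must be accepted or lost on arrival. Only a self-interested \emph{agent} $\agent$ sees the arrivals. He can hide any of them, and $\princ$ cannot pay him. Earlier work on this online delegation problem considers the choice of a single option and shows that deterministic schemes with $k$ proposals have a worst-case ratio of $\Theta(k/n)$.

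We determine the price of online delegation under arbitrary downward-closed constraints. For every such constraint, every monotone submodular utility of $\princ$ and every additive utility of $\agent$, a randomized scheme gives $\princ$ half of the utility of optimal online search without delegation. The factor $1/2$ is best possible. Hence, every prophet inequality in this class of problems carries over to online delegation at the cost of a factor 2. If feasible sets have size at most $r$, then $O_\varepsilon(r)$ proposals suffice for a ratio of $1/2-\varepsilon$, independently of $n$. Neither assumption on the utilities can be dropped. The ratio can be $2^{-\Omega(n)}$ if the utility of $\princ$ is supermodular, and $O(\log\log n/\log n)$ if the utility of $\agent$ is a coverage function.
\end{abstract}

\section{Introduction}

Delegation problems arise whenever a decision maker depends on someone else to find her alternatives. A \emph{principal} $\princ$ commits to a rule for accepting proposals. An \emph{agent} $\agent$ learns which options are available and decides what to propose. He cannot invent options, but he can keep quiet about those that do not suit him. Kleinberg and Kleinberg~\cite{KK18} asked which fraction of her utility $\princ$ can preserve in this situation without using money.

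Many applications share two features. First, options come and go, so decisions have to be made online. Second, several options are chosen, and they compete for shared resources. A company fills a number of positions through a head-hunter, and no candidate waits for long. An investor spreads a budget over short-lived opportunities that only her consultant sees. In both cases the agent may conceal a good option today, because accepting it would use up room for an option that he hopes to see tomorrow.

So far, the two features have been studied separately. When all options are present at once, constant ratios are known for matroids and even for arbitrary downward-closed constraints~\cite{BD21,BHKS25,ABHM26a,ABHM26b}. For online arrival, Braun, Hahn, Hoefer and Schecker~\cite{BHHS24} study the choice of one option, and their findings are mostly negative. The optimal ratio is $\Theta(1/n)$ with one proposal and $\Theta(k/n)$ for deterministic schemes with $k$ proposals. Their guarantees that do not depend on $n$ require a bound on the spread or the misalignment of the utilities. To our knowledge, no guarantee was known for online delegation with several accepted options.

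We settle the combined problem. With a randomized scheme, $\princ$ never loses more than a factor of 2 against searching online by herself. This holds for every downward-closed constraint, however many options she accepts and however large the conflict of interest is.

\subsection{Model}\label{sec:model}

There are $n$ rounds and pairwise disjoint, finite, non-empty sets $\Omega_1,\dots,\Omega_n$ of \emph{options}, with union $\Omega$. In round $i$, a set $O_i\subseteq\Omega_i$ of \emph{available} options is drawn from a known distribution $\dist_i$. The rounds are independent. Within a round we allow arbitrary correlation, and $O_i$ may be empty. Utilities are attached to options, so a candidate with a random pair of utility values is represented by one option for each pair.

The set $R$ of accepted options must belong to a non-empty family $\feas\subseteq 2^\Omega$ that is \emph{downward-closed}, i.e., subsets of feasible sets are feasible. Let $r$ be the largest size of a feasible set. The utility of $\agent$ is additive, $a(R)=\sum_{\omega\in R}a(\omega)$ with $a(\omega)\ge0$. The utility $b(R)$ of $\princ$ is monotone and submodular with $b(\emptyset)=0$, which includes additive utilities. We write $b(T\mid S)=b(S\cup T)-b(S)$. Both players know $\feas$, $a$, $b$ and the distributions. In the terminology of~\cite{BHHS24}, proposals are \emph{conscious}.

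First, $\princ$ commits to an \emph{action scheme}. Then, in each round $i$,
\begin{enumerate}
\item $\agent$ privately observes $O_i$;
\item $\agent$ proposes a set $M\subseteq O_i$, where $M=\emptyset$ means that he stays silent;
\item $\princ$ irrevocably accepts a subset of $M$, and $\agent$ sees her decision.
\end{enumerate}
All other options of the round are lost. The scheme may be randomized and may depend on the history, and $\princ$ may announce the outcomes of her coin tosses. $\agent$ maximizes his expected utility. As in~\cite{BHHS24}, he breaks ties in favor of $\princ$; Section~\ref{sec:ties} removes this assumption.

In a scheme \emph{with $k$ proposals}, $\agent$ must stay silent in all but $k$ rounds. The $k$-proposal model of~\cite{BHHS24} is the case $|O_i|=1$ and $r=1$ with deterministic schemes. There, $\princ$ could force disclosure if she had $n$ proposals, by ending the game at the first silence. This threat is of little use when rounds are often empty or proposals are scarce. Our schemes work in both situations.

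Our benchmark is optimal (online) search, in which $\princ$ sees each $O_i$ herself. Let $\feas_i$ be the family of feasible subsets of $\Omega_1\cup\dots\cup\Omega_{i-1}$. For $S\in\feas_i$, her optimal further utility from round $i$ on is given by $U_{n+1}\equiv0$ and
\begin{equation}\label{eq:bellman}
U_i(S)=\expec\Big[\max_{T\subseteq O_i,\ S\cup T\in\feas}\ \big(b(T\mid S)+U_{i+1}(S\cup T)\big)\Big].
\end{equation}
The benchmark is $\opt=U_1(\emptyset)$. A scheme obtains a \emph{$\rho$-approximation} if it gives $\princ$ an expected utility of at least $\rho\cdot\opt$.

\begin{example}\rm
Suppose only one option can be accepted. In round 1, an option $\ell$ with $(a,b)=(1,6)$ is available with probability $1/2$. In round 2, an option $h$ with $(a,b)=(2,3)$ is always available. Then $\opt=4.5$. If $\princ$ accepts whatever is proposed, $\agent$ hides $\ell$, and she obtains 3.

She has two instruments. She can \emph{discount} the future by accepting $h$ only with probability $1/2$. Then $\agent$ is willing to give up $h$ for $\ell$, and she obtains $3.75$. She can also \emph{reward} disclosure. Suppose she accepts $h$ with probability $3/4$ after silence. If $\ell$ is proposed, she tosses a fair coin and either accepts $\ell$ or promises to accept $h$ for sure. Again $\agent$ is willing to propose $\ell$, and she obtains $3.375$. The second instrument is the one that still works when $a(\ell)=0$.

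With many acceptances, the same conflict can recur before each of them. A discount then applies to all later conflicts, and a reward can commit $\princ$ to choices that ruin the rest of her search. The difficulty is to keep these losses from multiplying. \hfill$\blacklozenge$
\end{example}

\subsection{Contribution}

In Section~\ref{sec:lb} we observe that no scheme obtains more than a $1/2$-approximation in the worst case. We then show that the losses do accumulate just outside our model. If the utility of $\princ$ is supermodular, the ratio can be $2^{-\Omega(n)}$. If the utility of $\agent$ is a coverage function, it can be $O(\log\log n/\log n)$, even when the utility of $\princ$ is additive.

Section~\ref{sec:main} contains the main result, a $1/2$-approximation for every instance (Theorem~\ref{thm:main}). For each situation that can occur, we construct a whole family of continuation schemes, indexed by a level $z\in[0,1]$ that is proportional to the utility promised to $\agent$. We maintain that the \emph{average} scheme in the family gives $\princ$ half of her optimal further utility, and that the scheme with the \emph{largest} promise does so as well. The latter serves as the reward. Consequently, the factor 2 is paid once for each option and is never paid again on the value of the future.

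The theorem turns any prophet inequality for our class of problems into a guarantee for online delegation against the optimum in hindsight. For example, we obtain $1/4$ for matroids and for combinatorial auctions with XOS valuations. We do not claim that these derived constants are optimal.

In Section~\ref{sec:impl} we give three refinements, each with a ratio of $1/2-\varepsilon$. First, $O((r+\log(1/\varepsilon))/\sqrt\varepsilon)$ proposals suffice, which is optimal in $r$. In particular, the $O(k/n)$ bound of~\cite{BHHS24} does not extend to randomized schemes. Second, a scheme can be computed efficiently when the non-delegated problem has a dynamic program of polynomial size. Third, if $\agent$ has positive utility for every option, the guarantee holds under every best response.

Our schemes use the utilities of $\agent$. We leave open whether a constant ratio is possible for all downward-closed constraints without this knowledge, and whether the scheme can be implemented in polynomial time for general matroids.

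\subsection{Related Work}

The theory of delegation goes back to Holmstr\"om~\cite{H84}. Armstrong and Vickers~\cite{AV10} introduced the model in which the agent privately knows the set of available projects. Kleinberg and Kleinberg~\cite{KK18} connected this model to prophet inequalities and obtained constant ratios for a single offline choice. The online model that we generalize is due to Braun et al.~\cite{BHHS24}. Online selection with commitment power on the informed side is studied by Hahn et al.~\cite{HHS20}.

Bechtel and Dughmi~\cite{BD21} added combinatorial constraints to the offline problem. Banihashem et al.~\cite{BHKS25} gave the first constant ratio for all downward-closed constraints. Abdi et al.\ recently obtained $1/2$ for matroids~\cite{ABHM26a} and $29/70$ for downward-closed constraints~\cite{ABHM26b}. These mechanisms are deterministic and do not use the utilities of the agent, but he sees all options before he proposes. The upper bound of $0.48105$ in~\cite{ABHM26b} concerns rules that accept or reject one proposed set as a whole. It does not apply here, since our principal may choose among subsets of a proposal.

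Several of our ingredients have precedents. In a one-shot choice of a single project, Guo and Shmaya~\cite{GS23} randomize between the favorites of the two players in a way that leaves the agent no reason to hide a project. The lottery in Algorithm~\ref{algo:respond} is of this kind. Bird and Frug~\cite{BF19} reward the disclosure of investment opportunities with future discretion and characterize the optimal mechanism in their setting. Using the promised utility as a state variable is a classic technique~\cite{SS87}. Zhang and Conitzer~\cite{ZC21} compute optimal dynamic mechanisms, and Zhang et al.~\cite{ZCC22} work with the trade-off curve between the utilities of principal and agent in each state. Our contribution is the invariant on such curves that yields a ratio independent of the number of decisions.

\section{Impossibility}\label{sec:lb}

\subsection{A Tight Bound}

All bounds in this section hold for an unlimited number of proposals and for every best response. They rest on the following lemma, which allows a general utility function for $\agent$. A \emph{history} consists of everything that $\agent$ has observed and done.

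\begin{lemma}\label{lem:hide}
Fix a scheme and a best response, and condition on a history of positive probability that ends just before round $i$. Suppose $O_i=\{\ell\}$ with probability $p\in(0,1)$ and $O_i=\emptyset$ otherwise. Let $E$ be an event that is determined by the accepted set and is incompatible with accepting $\ell$. Suppose that in every continuation, the final utility of $\agent$ is $c+\eta(\mathbf 1_E+X)$ for constants $c$ and $\eta>0$ and some term $X\in[0,\gamma]$. Then
\[
\Pr[\ell\text{ is accepted}]/p+\Pr[E]\le1+\gamma .
\]
\end{lemma}

\begin{proof}
Let $y_1=\Pr[E\mid O_i=\{\ell\}]$ and $y_0=\Pr[E\mid O_i=\emptyset]$. When $\ell$ is available, $\agent$ can continue as if $O_i$ were empty. Since $\princ$ does not see $O_i$ and the rounds are independent, this gives him at least $c+\eta y_0$. His best response gives him at most $c+\eta(y_1+\gamma)$. Hence $y_0\le y_1+\gamma$, and so $\Pr[E]\le y_1+\gamma$. On the other hand, $\ell$ is accepted with probability at most $p(1-y_1)$.
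\end{proof}

The first instance is the standard tight example for the prophet inequality. Similar examples are known for offline delegation~\cite{KK18,BD21}.

\begin{proposition}\label{prop:half}
For every $p\in(0,1)$ there is an instance with additive utilities in which every action scheme obtains at most a $1/(2-p)$-approximation.
\end{proposition}

\begin{proof}
Only one option can be accepted. In round 1, an option $\ell$ with $(a,b)=(0,1/p)$ is available with probability $p$. In round 2, an option $h$ with $(a,b)=(1,1)$ is always available. Then $\opt=2-p$. Apply Lemma~\ref{lem:hide} with $\gamma=0$ to the event that $h$ is accepted. It shows that $\princ$ obtains at most 1.
\end{proof}

\subsection{Extensions}

We show that no constant ratio is possible if either assumption on the utilities is dropped.

\subsubsection{Principal with Complementarities}

\begin{proposition}\label{prop:super}
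There are instances with a partition matroid constraint, an additive utility for $\agent$ and a monotone supermodular utility for $\princ$, in which every action scheme obtains at most an $O(2^{-n/2})$-approximation.
\end{proposition}

\begin{proof}
Let $d\ge2$ and $p=1/d$. We concatenate $d$ blocks of two rounds. Block $j$ has options $\ell_j$ and $h_j$, which arrive as in Proposition~\ref{prop:half}, and at most one of the two can be accepted. Let $a(\ell_j)=0$, $a(h_j)=d^{-j}$, and
\[
b(R)=\prod_{j=1}^d Y_j,\qquad\text{where } Y_j=\mathbf 1[\ell_j\in R]/p+\mathbf 1[h_j\in R].
\]
This function is monotone and supermodular. Taking the first available option of each block yields $(2-1/d)^d\ge2^{d-1}$.

Now consider any scheme and any history that ends before block $j$. Lemma~\ref{lem:hide} applies to the event that $h_j$ is accepted, with $\eta=d^{-j}$ and $\gamma=2/d$. Thus, the conditional expectation of $Y_j$ is at most $1+2/d$. The history determines $Y_1,\dots,Y_{j-1}$, so $\expec[b(R)]\le(1+2/d)^d\le e^2$.
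\end{proof}

\subsubsection{Agent with Substitutes}

The next result is less expected. Although $\princ$ may have any monotone submodular utility, $\agent$ may not.

\begin{theorem}\label{thm:coverage}
There are instances with a downward-closed constraint, an additive utility for $\princ$ and a weighted coverage utility for $\agent$, in which every action scheme obtains at most an $O(\log\log n/\log n)$-approximation.
\end{theorem}

\begin{proof}
Let $d\ge2$, $p=1/d$ and $N=d^2$. Take a complete $N$-ary tree of height $d$ with nodes $u_1,\dots,u_n$ in preorder. Then $d=\Theta(\log n/\log\log n)$. Node $u_i$ is the only option of round $i$. A leaf is always available and has value 1 for $\princ$. An inner node of height $t$ is available with probability $p$ and has value $N^t/p$. A set of nodes is feasible if none of them is an ancestor of another. The utility of $\agent$ is
\[
a(R)=\sum_{i=1}^n d^{-i}\cdot\mathbf 1[R\text{ contains a proper descendant of }u_i].
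\]

Suppose $\princ$ searches herself and takes every available node that keeps her set feasible. Her expected value $G_t$ on a subtree of height $t$ satisfies $G_0=1$ and $G_t=N^t+(1-p)NG_{t-1}$. Therefore $\opt\ge N^d\sum_{t=0}^{d}(1-p)^t\ge(1-1/e)\,d\,N^d$.

Now fix a scheme and a best response. Call a node $u$ \emph{ready} if, when its round begins, every proper ancestor of $u$ already has an accepted proper descendant. The root is ready. Let $x_0=1$ and $x_t=(1+2/d)(x_{t-1}+1/d)$. We claim that, conditioned on any history that ends before the round of a ready node $u$ of height $t$, the expected value accepted in the subtree of $u$ is at most $x_tN^t$. Since $x_d\le2(1+2/d)^d\le2e^2$, the claim proves the theorem.

The claim is clear for leaves. Let $u=u_i$ be an inner node with children $v_1,\dots,v_N$. Let $E_j$ be the event that some node in the subtree of $v_j$ is accepted, let $F_j=E_1\cup\dots\cup E_{j-1}$, and let $E=E_1\cup\dots\cup E_N$. Before the round of $v_j$, $\agent$ knows whether $F_j$ has occurred. If it has, $v_j$ is ready. Moreover, every node is worth at most $d$ times the number of leaves in its subtree, so a feasible set in the subtree of $v_j$ is worth at most $dN^{t-1}=N^t/d$. By induction, the expected value accepted strictly below $u$ is at most
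\[
\sum_{j=1}^N\Big(\Pr[F_j]\,x_{t-1}N^{t-1}+\Pr[E_j\setminus F_j]\,\frac{N^t}{d}\Big)\le\Pr[E]\cdot N^t\Big(x_{t-1}+\frac1d\Big).
\]
The node $u$ itself contributes $N^t\Pr[u\text{ is accepted}]/p$.

Because $u$ is ready, the terms of $u_1,\dots,u_{i-1}$ in $a(R)$ can no longer change. The term of $u$ is $d^{-i}\mathbf 1_E$, and the later terms sum to at most $d^{-i}\cdot2/d$. Hence Lemma~\ref{lem:hide} applies with $\gamma=2/d$. As $x_{t-1}\ge1$, the total is at most $(1+2/d)N^t(x_{t-1}+1/d)=x_tN^t$.
\end{proof}

\section{Downward-Closed Constraints}\label{sec:main}

\subsection{Approximating Online Search}

We return to the model of Section~\ref{sec:model} and show that the bound of Proposition~\ref{prop:half} can be attained in every instance.

\begin{theorem}\label{thm:main}
For every downward-closed constraint, every monotone submodular utility of $\princ$ and every additive utility of $\agent$, there is an action scheme such that $\princ$ obtains a $1/2$-approximation of the expected utility for optimal (online) search.
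\end{theorem}

The scheme maintains a feasible set $S$ of \emph{reserved} options, which contains the accepted set $R$. Its \emph{state} before round $i$ is a triple $(i,S,z)$ with $S\in\feas_i$ and a \emph{level} $z\in[0,1]$. By backward induction, we define a number $V_i(S)\ge0$ and a function $\varphi_i^S:[0,1]\to\mathbb R$, starting from $V_{n+1}\equiv0$ and $\varphi_{n+1}^S\equiv0$. In state $(i,S,z)$, the further utility of $\agent$ will be exactly $zV_i(S)$, and that of $\princ$ will be at least $\varphi_i^S(z)$.

Fix $i$ and $S\in\feas_i$. A set $T\subseteq\Omega_i$ is \emph{admissible} if $S\cup T\in\feas$. For such a set, let
\[
b_T=b(T\mid S),\qquad U_T=U_{i+1}(S\cup T),\qquad w_T=a(T)+V_{i+1}(S\cup T).
\]
An admissible set $T$ is \emph{eligible} if $T=\emptyset$ or $b_T+U_T>U_\emptyset$.

In each round, $\princ$ makes one \emph{move} $(T,x)$, where $T$ is eligible and $x\in[0,1]$. This means that she accepts all of $T$ with probability $x$ and nothing otherwise. In both cases she reserves $T$ and continues in state $(i+1,S\cup T,x)$. If she accepts $T$, we give her a \emph{credit} of $b_T$. Since $R\subseteq S$ at all times, $R$ is feasible, and $b(T\mid R)\ge b_T$ by submodularity. Hence, her final utility is at least her total credit.

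\begin{algorithm}[t]\DontPrintSemicolon
\caption{Respond}\label{algo:respond}
\KwIn{Round $i$, reserved set $S$, proposal $M\subseteq\Omega_i$, level $y\in[0,1]$}
Let $\TP$ maximize $b_T+U_T$ over the eligible sets $T\subseteq M$.\;
Let $\TA$ maximize $w_T$ over the eligible sets $T\subseteq M$, and let $w(M)=w_{\TA}$.\;
Set $\sigma=w_{\TP}/w(M)$ if $w(M)>0$, and $\sigma=1$ otherwise.\;
\eIf{$\sigma>0$ \textnormal{and} $y\le\sigma$}{
Make the move $(\TP,y/\sigma)$.\;
}{
Set $q=(1-y)/(1-\sigma)$.\;
Make the move $(\TP,1)$ with probability $q$, and the move $(\TA,1)$ otherwise.\;
}
\end{algorithm}

Algorithm~\ref{algo:respond} chooses the move, breaking ties by a fixed order on sets. It identifies the favorite $\TP$ of $\princ$ and the favorite $\TA$ of $\agent$. The number $\sigma\in[0,1]$ measures how much $\agent$ likes her favorite compared to his own. At low levels, her favorite is good enough to keep the promise to $\agent$. At high levels she has to mix in his favorite, which may be $\emptyset$. In that second case $\sigma<1$ and $\sigma\le y$, so $q\in[0,1]$.

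We record the credit that results. Let $g_T(x)=x\,b_T+\varphi_{i+1}^{S\cup T}(x)$ and
\begin{equation}\label{eq:psi}
\psi_M(y)=\begin{cases}
g_{\TP}(y/\sigma)&\text{if $\sigma>0$ and $y\le\sigma$,}\\
q\,g_{\TP}(1)+(1-q)\,g_{\TA}(1)&\text{otherwise,}
\end{cases}
\qquad\qquad \psi(y)=\expec[\psi_{O_i}(y)].
\end{equation}
The highest levels may be bad for $\princ$. Algorithm~\ref{algo:main} removes them and rescales the remaining range $[0,\theta]$ to $[0,1]$. This step makes it safe to use level 1 as a reward in the previous round.

\begin{algorithm}[t]\DontPrintSemicolon
\caption{$1/2$-Approximation}\label{algo:main}
\KwIn{Distributions $\dist_1,\dots,\dist_n$, constraint $\feas$, utilities $a$ and $b$}
\KwOut{Action scheme}
Compute all values $U_i(S)$ by \eqref{eq:bellman}. Set $V_{n+1}\equiv0$ and $\varphi_{n+1}^S\equiv0$.\;
\For{$i=n$ \textnormal{down to} $1$ \textnormal{and each} $S\in\feas_i$}{
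Compute $\psi$ by \eqref{eq:psi}, and set the \emph{target} $H=U_i(S)/2$.\;
Let $\theta=\theta_i(S)$ be the largest maximizer of $t\mapsto\int_0^t(\psi(y)-H)\,dy$ on $[0,1]$.\;
Set $V_i(S)=\theta\cdot\expec[w(O_i)]$ and $\varphi_i^S(z)=\psi(\theta z)$.\;
}
\Return the scheme that starts in state $(1,\emptyset,1)$, announces each state $(i,S,z)$, and answers $M$ (including $M=\emptyset$) by Respond$(i,S,M,\theta_i(S)\cdot z)$.\;
\end{algorithm}

We prove Theorem~\ref{thm:main} using four lemmas. The first one says that reserving options never improves the future for $\princ$.

\begin{lemma}\label{lem:mono}
For $S\subseteq S'$ in $\feas_i$, we have $U_i(S')\le U_i(S)\le\opt$.
\end{lemma}

\begin{proof}
The first inequality follows by backward induction from \eqref{eq:bellman}. Every $T$ that is admissible for $S'$ is admissible for $S$, we have $b(T\mid S')\le b(T\mid S)$, and $U_{i+1}(S'\cup T)\le U_{i+1}(S\cup T)$. For the second one, $T=\emptyset$ is always admissible, so $U_i(S)\le U_i(\emptyset)\le U_1(\emptyset)$.
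\end{proof}

Another backward induction gives $0\le g_T\le b_T+U_T$ and therefore
\begin{equation}\label{eq:range}
0\le\psi(y)\le U_i(S)\le\opt\qquad\text{for all }y\in[0,1].
\end{equation}

\begin{lemma}\label{lem:ic}
In state $(i,S,z)$, the maximum expected further utility of $\agent$ is $zV_i(S)$. He attains it by proposing all available options in every round. The expected further credit of $\princ$ is then $\varphi_i^S(z)$.
\end{lemma}

\begin{proof}
We use backward induction. The utility of $\agent$ is additive, the rounds are independent, and the scheme depends on the past only through the state. So nothing else in the history matters to him.

By induction, a move $(T,x)$ is worth $x\,a(T)+x\,V_{i+1}(S\cup T)=x\,w_T$ to $\agent$. Let $y=\theta z$, consider a proposal $M$, and note that $w_{\TP}=\sigma w(M)$. In the first case of Algorithm~\ref{algo:respond}, the proposal is worth $(y/\sigma)\cdot\sigma w(M)=y\,w(M)$. In the second case it is worth
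\[
q\,\sigma w(M)+(1-q)\,w(M)=\big(1-q(1-\sigma)\big)\,w(M)=y\,w(M)
\]
as well. Eligibility does not depend on $M$, so $w(M)$ is monotone under inclusion. Hence $M=O_i$ is optimal, and $\agent$ expects $y\,\expec[w(O_i)]=zV_i(S)$.

By induction, a move $(T,x)$ yields an expected credit of $g_T(x)$. Thus, the expected credit in the state is $\psi(y)=\varphi_i^S(z)$.
\end{proof}

We now state the invariant. Call a function on $[0,1]$ \emph{regular} if it has finitely many linear pieces and is left-continuous on $(0,1]$. If all functions $\varphi_{i+1}^{S\cup T}$ are regular, then so is $\psi$. A regular function $\varphi$ \emph{supports} a number $H$ if
\[
\int_x^1\big(\varphi(z)-H\big)\,dz\ge0\qquad\text{for all }x\in[0,1].
\]
Taking $x=0$, and letting $x\to1$, we see that this implies
\begin{equation}\label{eq:support}
\int_0^1\varphi(z)\,dz\ge H\qquad\text{and}\qquad\varphi(1)\ge H .
\end{equation}
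The next lemma is the core of the proof. We need it here for $\eta=0$, and in Section~\ref{sec:impl} for $\eta>0$.

\begin{lemma}\label{lem:step}
Let $\eta\ge0$, and suppose that $\varphi_{i+1}^{S\cup T}$ supports $H_T=U_T/2-\eta$ for every admissible $T$. Then $\int_0^1\psi(y)\,dy\ge U_i(S)/2-\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:support}, every eligible set $T$ satisfies
\begin{equation}\label{eq:g}
\int_0^1g_T(x)\,dx\ge\frac{b_T}2+H_T\qquad\text{and}\qquad g_T(1)\ge b_T+H_T\ge H_\emptyset .
\end{equation}
The last inequality holds because $b_T\ge0$ and $b_T+U_T\ge U_\emptyset$.

Fix $M$ and write $T=\TP$. The set $\TA$ is eligible, so \eqref{eq:g} and Lemma~\ref{lem:mono} give
\begin{equation}\label{eq:key}
g_{\TA}(1)\ge H_\emptyset\ge H_T .
\end{equation}
As $y$ runs through $[0,\sigma]$, the value $y/\sigma$ runs through $[0,1]$. As $y$ runs through $[\sigma,1]$, the probability $q$ falls linearly from 1 to 0. Hence
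\begin{align*}
\int_0^1\psi_M(y)\,dy&=\sigma\int_0^1g_T(x)\,dx+(1-\sigma)\cdot\frac{g_T(1)+g_{\TA}(1)}2\\
&\ge\sigma\Big(\frac{b_T}2+H_T\Big)+(1-\sigma)\cdot\frac{(b_T+H_T)+H_T}2\;=\;\frac{b_T+U_T}2-\eta .
\end{align*}
An admissible set that is not eligible is no better for $\princ$ than $\emptyset$. So for $M=O_i$, the set $\TP$ attains the maximum in \eqref{eq:bellman}. Taking expectations proves the lemma.
\end{proof}

Lemma~\ref{lem:step} controls only the average of $\psi$. An argument in the style of the rising sun lemma restores the full invariant without any loss.

\begin{lemma}\label{lem:trim}
Let $\psi$ be regular with $\int_0^1\psi(y)\,dy\ge H$, and let $\theta$ be the largest maximizer of $I(t)=\int_0^t(\psi(y)-H)\,dy$ on $[0,1]$. Then $\theta>0$, and $z\mapsto\psi(\theta z)$ supports $H$.
\end{lemma}

\begin{proof}
The function $I$ is continuous and $I(1)\ge0=I(0)$, so $\theta$ exists and is positive. The function $z\mapsto\psi(\theta z)$ is regular, and $\int_x^1(\psi(\theta z)-H)\,dz=(I(\theta)-I(\theta x))/\theta\ge0$.
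\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\varphi_{n+1}^S\equiv0$ supports $U_{n+1}(S)/2=0$. By Lemmas~\ref{lem:step} and~\ref{lem:trim} and backward induction, $\varphi_i^S$ supports $U_i(S)/2$ for all $i$ and $S\in\feas_i$. In particular, $\varphi_1^\emptyset(1)\ge\opt/2$ by \eqref{eq:support}. By Lemma~\ref{lem:ic}, full disclosure is a best response, and it gives $\princ$ an expected credit of $\varphi_1^\emptyset(1)$. Her utility is at least her credit, and ties are broken in her favor.
\end{proof}

\begin{remark}\rm
The announcements are not needed for Theorem~\ref{thm:main}. Full disclosure is optimal for an agent who knows the state, and it does not use this knowledge. Hence it remains optimal when he only sees which options are accepted.
\end{remark}

\subsection{Approximating Offline Search}

Let $\opt^*=\expec[\max\{b(R)\mid R\in\feas,\ R\subseteq O_1\cup\dots\cup O_n\}]$ be the expected utility of the best set in hindsight. No online algorithm obtains more than $\opt$, so Theorem~\ref{thm:main} gives the following.

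\begin{corollary}\label{cor:prophet}
If some online algorithm without delegation obtains $\rho\cdot\opt^*$, then there is an action scheme that gives $\princ$ at least $(\rho/2)\cdot\opt^*$, for every additive utility of $\agent$.
\end{corollary}

The algorithm need not be greedy or use thresholds, and it may rely on the known order of the rounds. Conversely, every action scheme together with a best response is an online algorithm. Thus, in every instance, the best ratios with and without delegation differ by at most a factor of 2.

We list some consequences. Suppose one element with an independent non-negative weight arrives per round, and $\princ$ maximizes the total weight. Then $\rho=1/2$ is achievable for a matroid and $\rho=1/(4m-2)$ for an intersection of $m$ matroids~\cite{KW12}, and $\rho=\Omega(1/(\log n\log r))$ for any downward-closed constraint~\cite{R16}. Online delegation therefore achieves $1/4$, $1/(8m-4)$ and $\Omega(1/(\log n\log r))$, respectively.

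In an online combinatorial auction, one buyer with an independent valuation arrives per round, and $\princ$ maximizes welfare. The options of a round are the pairs of a valuation and a bundle, and those with the realized valuation are available. A set of options is feasible if its bundles are disjoint and belong to different buyers. Here $\rho=1/2$ is achievable for XOS valuations~\cite{FGL15}, and a constant for subadditive valuations~\cite{CC23}. We obtain $1/4$ and a constant, respectively.

\section{Implementation}\label{sec:impl}

\subsection{Agent with $k$ Proposals}

A constant ratio can require $\Omega(r)$ proposals, as one sees from $r$ rounds with one option of value 1 each and no constraint. This many are also enough.

\begin{theorem}\label{thm:few}
For every $\varepsilon\in(0,1/2)$ there is an action scheme with $k=O((r+\log(1/\varepsilon))/\sqrt\varepsilon)$ proposals such that $\princ$ obtains a $(1/2-\varepsilon)$-approximation of the expected utility for optimal (online) search.
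\end{theorem}

\begin{proof}
Let $\delta=\sqrt\varepsilon$ and $c=(1-\delta^2)/2$. We first change the scheme so that every proposal is likely to enlarge $S$. Then we impose the limit $k$.

Use the target $c\,U_i(S)$ in Algorithm~\ref{algo:main}, and add the following exception to Algorithm~\ref{algo:respond}. If $\TA=\emptyset$, $\sigma<1$ and $y>y_0:=1-\delta(1-\sigma)$, then $\princ$ makes the move $(\emptyset,y)$. Accordingly, $\psi_M(y)=g_\emptyset(y)$ in this case. This move is worth $y\,w_\emptyset=y\,w(M)$ to $\agent$. Hence Lemma~\ref{lem:ic} still holds, as do \eqref{eq:range} and the regularity of $\psi$.

We check Lemma~\ref{lem:step} with $H_T=c\,U_T$. Inequalities \eqref{eq:g} and \eqref{eq:key} remain true. Fix $M$ and let $T=\TP$. If $\TA\ne\emptyset$ or $\sigma=1$, then $\int_0^1\psi_M\ge b_T/2+H_T$ as before. Otherwise, we split the integral into three parts.
\begin{itemize}
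\item The interval $[0,\sigma]$ contributes at least $\sigma(b_T/2+H_T)$.
\item On $(\sigma,y_0]$ we have $\psi_M(y)\ge q\,b_T+H_T$, and $\int_\sigma^{y_0}q\,dy=(1-\sigma)c$.
\item The interval $(y_0,1]$ contributes at least $(1-y_0)H_\emptyset\ge(1-y_0)H_T$, because $g_\emptyset=\varphi_{i+1}^S$ supports $H_\emptyset$.
\end{itemize}
In all cases $\int_0^1\psi_M\ge c\,b_T+H_T=c(b_T+U_T)$. With Lemma~\ref{lem:trim}, it follows that $\varphi_1^\emptyset(1)\ge c\cdot\opt$.

The response to silence is the move $(\emptyset,y)$. Hence it is optimal for $\agent$ to stay silent whenever the response to $O_i$ would be this same move, and to propose $O_i$ otherwise. This strategy leaves the credit unchanged. We claim that each of its proposals enlarges $S$ with conditional probability at least $\delta$. If $\TP=\emptyset$, then $\emptyset$ is the only eligible subset of $O_i$, so $\sigma=1$ and $\agent$ is silent. So a proposal implies $\TP\neq\emptyset$. If $y\le\sigma$ or $\TA\ne\emptyset$, then $S$ grows for sure. In the remaining case $y\le y_0$, so $q\ge\delta$. This proves the claim.

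Let $K$ be the number of proposals, and let $X_j$ count how many of the first $j$ proposals enlarge $S$. By the claim and induction on $j$, we have $\expec[\mathbf 1_{K\ge j}\,2^{-X_j}]\le(1-\delta/2)^j$. Since $X_j\le r$, the choice $k'=\lceil(2/\delta)(r+\ln(2/\varepsilon))\rceil$ gives
\[
\Pr[K\ge k']\le2^re^{-\delta k'/2}\le\varepsilon/2 .
\]

Now let $k=k'+r$. After answering the $k'$-th proposal, $\princ$ leaves the algorithm. Suppose the state at this point is $(i,S,z)$. Let $W$ be the maximum expected utility that $\agent$ could obtain in rounds $i,\dots,n$ by selecting online a set that is feasible together with $S$. Running the algorithm is one way to select such a set, so $zV_i(S)\le W$. With probability $zV_i(S)/W$ (zero if $W=0$), $\princ$ announces that she accepts all further proposals that keep the union with $S$ feasible. Otherwise she accepts nothing more. In the first case $\agent$ attains $W$ with at most $r$ further proposals. His optimal further utility is thus still $zV_i(S)$. The induction of Lemma~\ref{lem:ic} then shows that the strategy above remains optimal up to the $k'$-th proposal.

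Since $b$ is monotone, $\princ$ keeps the credit she has collected up to that point. She forfeits an expected credit of $\varphi_i^S(z)\le\opt$, and this happens with probability at most $\varepsilon/2$. Her expected utility is at least $(c-\varepsilon/2)\opt=(1/2-\varepsilon)\opt$.
\end{proof}

\subsection{Running Time}

An instance has \emph{width} $m$ if each $\feas_i$ is partitioned into at most $m$ classes with the following property. For $S\in\feas_i$ and $T\subseteq\Omega_i$, the admissibility of $T$ and, for admissible $T$, the value $b(T\mid S)$ and the class of $S\cup T$ depend only on $T$ and the class of $S$. We assume that these data are given. Let $s$ bound, for each round $i$, the number of pairs $(M,T)$ with $M$ in the support of $\dist_i$ and $T\subseteq M$ feasible. For additive $b$, the width is polynomial for cardinality constraints, for knapsack constraints with a polynomially bounded integer capacity, and for interval scheduling with jobs that start on arrival.

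\begin{proposition}\label{prop:time}
For an instance of width $m$, a $(1/2-\varepsilon)$-approximate action scheme can be computed with a number of arithmetic operations that is polynomial in $n$, $m$, $s$ and $1/\varepsilon$.
\end{proposition}

\begin{proof}
All quantities in Algorithm~\ref{algo:main} depend on $S$ only through its class. It remains to limit the number of linear pieces. Let $L=\lceil2n/\varepsilon\rceil$ and $\eta_0=2\opt/L$. We maintain that each $\varphi_i^S$ is continuous, has at most $L$ pieces, and supports $U_i(S)/2-(n+1-i)\eta_0$.

If this holds for round $i+1$, then $\psi$ is continuous and has at most $s(L+1)$ pieces. Let $\hat\psi$ be its least concave majorant, and let $\tilde\psi$ interpolate $\hat\psi$ linearly between the multiples of $1/L$. Every point $(y,\tilde\psi(y))$ is a convex combination of at most four points on the graph of $\psi$. So $\princ$ can realize the credit $\tilde\psi(y)$ by responding at a random level with mean $y$. The value of a proposal for $\agent$ is linear in the level, so Lemma~\ref{lem:ic} holds with $\tilde\psi$ in place of $\psi$.

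On each grid cell, $\hat\psi-\tilde\psi$ is at most the oscillation of $\hat\psi$ on that cell. The function $\hat\psi$ is concave and takes values in $[0,\opt]$ by \eqref{eq:range}, so the oscillations sum to at most $2\opt$. Hence $\int_0^1\tilde\psi\ge\int_0^1\psi-\eta_0$. By Lemma~\ref{lem:step}, we can apply Lemma~\ref{lem:trim} to $\tilde\psi$ with the target $U_i(S)/2-(n+1-i)\eta_0$. The number $\theta$ is either 1 or found by solving a linear equation on one of the pieces. This maintains the invariant, and the total loss is $n\eta_0\le\varepsilon\opt$.
\end{proof}

\subsection{Adverse Tie-Breaking}\label{sec:ties}

An agent with utility 0 for all options may simply stay silent, so some assumption is needed if ties are not broken in favor of $\princ$. Positive utilities are enough.

\begin{proposition}\label{prop:ties}
If $a(\omega)>0$ for all $\omega\in\Omega$, then for every $\varepsilon\in(0,1/2)$ there is an action scheme such that $\princ$ obtains a $(1/2-\varepsilon)$-approximation under every best response of $\agent$.
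\end{proposition}

\begin{proof}
For $M\subseteq\Omega_i$, let $\lambda(M)=1-(\varepsilon/n)\,|\Omega_i\setminus M|/|\Omega_i|$. After a proposal $M$, $\princ$ calls Respond with probability $\lambda(M)$ and ends the game otherwise. In Algorithm~\ref{algo:main}, we use
\[
\psi(y)=\Big(1-\frac\varepsilon n\Big)\expec[\psi_{O_i}(y)],\qquad H=\frac{U_i(S)}2-(n+1-i)\frac\varepsilon n\opt,\qquad V_i(S)=\theta\,\expec[\lambda(O_i)w(O_i)].
\]
By \eqref{eq:range}, the factor $1-\varepsilon/n$ lowers $\psi$ by at most $(\varepsilon/n)\opt$. So Lemmas~\ref{lem:step} and~\ref{lem:trim} show that $\varphi_i^S$ supports the new target. Since $\theta>0$ and the initial level is 1, all levels that occur are positive.

As in Lemma~\ref{lem:ic}, a proposal $M\subseteq O_i$ is worth $y\lambda(M)w(M)$ to $\agent$. If $w(O_i)>0$, then $M=O_i$ is his unique best choice, because $\lambda$ is strictly increasing. If $w(O_i)=0$, then $\emptyset$ is the only eligible subset of $O_i$, because $w_T\ge a(T)>0$ for $T\ne\emptyset$. In this case Respond makes the same move for every proposal. In both cases, with probability at least $1-\varepsilon/n$, $\princ$ responds as she would to $O_i$. By backward induction, her expected credit in state $(i,S,z)$ is at least $\varphi_i^S(z)$ under every best response. Finally, $\varphi_1^\emptyset(1)\ge(1/2-\varepsilon)\opt$.
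\end{proof}

\end{document}
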